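# Overturning and arbitrarily tall traveling capillary-gravity waves for Darcy flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Q. Nguyen constructed a continuum of periodic capillary-gravity waves for Darcy flow, forced by a moving pressure, along which the slope blows up or the surface approaches the bottom. We determine what happens in two dimensions, for every pressure profile with finitely many critical points. In infinite depth, at every nonzero speed, graph waves exist only for bounded forcing and have bounded height. The continuum reaches a vertical tangent and continues to overhanging waves. Overhanging waves exist for every sufficiently large forcing, and their height grows linearly with it. Below a speed threshold independent of the forcing, one continuum contains waves of every forcing amplitude. In finite depth, each of Nguyen's alternatives can occur without the other. Without surface tension, waves never overturn.

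## 1. Introduction

### 1.1 Known results

A fluid obeying Darcy's law lies below a free surface. It is either infinitely deep or rests on a flat bottom $y=-b$. A pressure $\kappa\varphi(x-\gamma te_1)$ acts on the surface. We call $\kappa$ the *amplitude* and $\gamma$ the *speed*.

Throughout, $\mathbb T=\mathbb R/2\pi\mathbb Z$, $0<\alpha<1$, and $\varphi\in C^{1,\alpha}(\mathbb T^d)$ is nonzero with mean zero. Gravity $g$ is positive, and so is the surface tension $\sigma$, except in Theorem 3(b). Constants may depend on $\sigma,g,\varphi$.

A *graph wave* is a mean-zero $\eta\in C^{3,\alpha}(\mathbb T^d)$, with $\eta>-b$ in finite depth, such that
$$\gamma\,\partial_1\eta=G[\eta]\big(\sigma H(\eta)+g\eta+\kappa\varphi\big),\qquad H(\eta)=-\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}. \tag{1.1}$$
Here $G[\eta]$ is the Dirichlet-to-Neumann operator. Let $\mathcal C$ be the connected component of $(0,0)$ in the set of solutions $(\eta,\kappa)\in C^{3,\alpha}\times\mathbb R$. To my knowledge, the best previous result for $\sigma>0$ is the following.

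**Theorem N** (Nguyen [N, Theorem 1.1 and remark 5 after it]). *Let $\gamma\ne0$. Either the depth is finite and $\inf_{\mathcal C}\min(\eta+b)=0$, or $\eta$ is unbounded on $\mathcal C$ in $C^{1,\mu}$ for every $\mu\in(0,1)$. If $d\le2$, then $C^{1,\mu}$ may be replaced by $C^1$.*

Remark 4 after that theorem notes that the blow-up might occur at bounded amplitude. The theorem also leaves open whether the waves become tall, what lies beyond the blow-up, and which alternative holds in finite depth.

Other work on the problem concerns $\sigma=0$.

- Nguyen and Tice [NT] constructed small waves.
- Brownfield and Nguyen [BN] constructed locally unique, stable, large waves, for speeds below a threshold that depends on the size of the pressure.
- Nguyen and Stevenson [NS] treated $d=1$ in finite depth, with more general forcing. They obtained a continuum on which the amplitude, a norm, or the conformal distortion is unbounded. Their formulation allows overhanging surfaces, and they explicitly leave open whether these occur.

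### 1.2 New results

Let $d=1$. Consider a simple regular $C^2$ curve $\Sigma\subset\mathbb C$ with a parametrization satisfying $Z(t+1)=Z(t)+2\pi$, and with $\int y\,dx=0$ over a period. When $\sigma=0$ we require only $C^{1,\alpha}$. Let $s$ be arclength, $\theta$ the tangent angle, and $k=\theta_s$ the curvature. Let $\Omega$ be the region below $\Sigma$. In finite depth we require $\Sigma\subset\{y>-b\}$, and $\Omega$ is the region between $\Sigma$ and the bottom.

We call $\Sigma$ a *wave* if there is a bounded periodic harmonic function $q\in C^1(\overline\Omega)$ with
$$q=-\sigma k+gy+\kappa\varphi(x)\ \text{ on }\Sigma,\qquad \partial_n(q+\gamma x)=0\ \text{ on }\partial\Omega. \tag{1.2}$$
The fluid velocity is $-\nabla q$. For graphs, (1.2) is (1.1). A wave *overhangs* if $\cos\theta<0$ somewhere. Its *height* is $\operatorname{osc}_\Sigma y$. The topology on waves is given in Section 2; it implies $C^1$ convergence of the parametrized curves.

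Our main hypothesis is

**(F)** $\varphi$ has finitely many critical points in $\mathbb T$.

It holds for all Morse profiles and all real-analytic profiles, such as $\cos x$.

**Theorem 1 (infinite depth).** *Let $d=1$ and $\gamma\neq0$, and assume (F). Let $\mathcal W$ be the connected component of the flat state in the set of pairs (wave, amplitude) of speed $\gamma$.*

*(a) There is $K=K(\gamma)$ such that every wave with $|\kappa|\ge K$ overhangs. The non-overhanging waves form a compact set. In particular, amplitude, height and curvature are bounded on $\mathcal C$. Every sequence in $\mathcal C$ with $\|\eta'\|_\infty\to\infty$ has a subsequence converging to a wave with a vertical tangent.*

*(b) $\mathcal W$ contains $\mathcal C$. It also contains overhanging waves, both with $\kappa>0$ and with $\kappa<0$.*

*(c) For every $\Gamma>0$ there are $K_\Gamma,C_\Gamma$ such that, whenever $|\gamma|\le\Gamma$ and $|\kappa|\ge K_\Gamma$, there is a wave with*
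$$\operatorname{osc}_\Sigma\big(gy+\kappa\varphi(x)\big)\le C_\Gamma|\kappa|^{1/2}.$$
*Its height is therefore $g^{-1}|\kappa|\operatorname{osc}\varphi+O(|\kappa|^{1/2})$.*

*(d) There is $\gamma_0=\gamma_0(\sigma,g,\varphi)>0$ such that, if $|\gamma|\le\gamma_0$, then $\mathcal W$ contains a wave of every amplitude $\kappa\in\mathbb R$.*

Thus, under (F), the blow-up in Theorem N always occurs at bounded amplitude. Arbitrarily tall waves exist at every speed, but none of the sufficiently tall ones is a graph.

**Theorem 2 (finite depth).** *Let $d=1$ and $\gamma\ne0$.*

*(a) For every $\varphi$ and $b$, the amplitude, height and curvature of graph waves are bounded.*

*(b) For every $\varphi$ and $b$, if $|\gamma|$ is small enough, then $\mathcal C$ has bounded slopes and approaches the bottom.*

*(c) Assume (F) and fix $\gamma$. If $b$ is large enough, then $\mathcal C$ stays away from the bottom and has unbounded slopes. Moreover, a connected set of waves joins the flat state to an overhanging wave.*

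Overturning requires both surface tension and some hypothesis on $\varphi$.

**Theorem 3.** *Let $d=1$ and $\gamma\ne0$.*

*(a) Suppose there is $r>0$ such that every $x$ lies in a closed interval of length $2r$ on which $\varphi\ge\varphi(x)$. (A single hump with a flat top is an example.) If $|\gamma|$ is small enough, then in infinite depth there is a graph wave for every $\kappa\ge0$.*

*(b) Let $\sigma=0$, and let $\varphi,\kappa,\gamma$ be arbitrary. In finite or infinite depth, every wave is the graph of a $C^{1,\alpha}$ function. In infinite depth there is exactly one wave.*

Part (b) answers the overturning question of [NS] for pressures independent of $y$ with no bulk force. For $d=1$ and infinite depth, it removes the speed restriction from the existence theorem of [BN] and makes the uniqueness global.

**Theorem 4.** *Theorem N holds with the $C^1$ norm in every dimension $d$.*

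Two questions remain open here. One is existence at intermediate amplitudes when $|\gamma|>\gamma_0$. The other is the analogue of Theorem 1 for $d\ge2$.

**Sources of ideas.** The conformal variables are Levi-Civita's, and conformal maps were applied to this problem in [NS]. Degree theory combined with rigidity at $\kappa=0$ comes from [N]. Comparison with the hydrostatic state comes from [BN]. We also use Zygmund's exponential estimate for conjugate functions, circular barriers of Concus–Finn type, and the Zhukovsky function of seepage theory. The main new steps are Propositions 7 and 9.

## 2. Formulation and compactness

In Sections 2–4, $d=1$ and the depth is infinite. Vertical translations then preserve (1.2), so we identify vertical translates.

### 2.1 A fixed-point equation

Let $\mathbb H=\{\operatorname{Im}w<0\}$ and $\xi=\operatorname{Re}w$. The map $z\mapsto e^{-iz}$ sends $\Sigma$ to a Jordan curve around $0$. Hence there is a conformal map $z=X+iY$ from $\mathbb H$ onto the region below $\Sigma$, with $z(w)-w$ bounded and $2\pi$-periodic. It is unique up to real translations of $w$.

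By the Kellogg–Warschawski theorem [P, Chapter 3], $z'$ extends to $\overline{\mathbb H}$ as a nonvanishing Hölder function. The exponent can be any number below $1$ if $\Sigma$ is $C^2$, and is $\alpha$ if $\Sigma$ is $C^{1,\alpha}$. We normalize so that $z-w\to0$ as $\operatorname{Im}w\to-\infty$.

On $\mathbb R$ write $z'=e^{\tau+i\theta}$. The functions $\tau,\theta,X-\xi,Y$ have mean zero, and
$$\tau=\mathcal H\theta,\qquad X-\xi=\mathcal HY,\qquad ds=e^\tau d\xi,\qquad k=e^{-\tau}\theta'.$$
Here $\mathcal H$ is the Fourier multiplier $-i\operatorname{sgn}n$.

For a wave, $(q+\gamma x)\circ z-\gamma\xi$ is bounded, periodic and harmonic, with zero normal derivative. It is therefore constant, and (1.2) becomes
$$\sigma k=B-c,\qquad B:=gY+\kappa\varphi(X)+\gamma(X-\xi), \tag{2.1}$$
for some constant $c$.

Let $E$ be the space of mean-zero functions in $C^{1/2}(\mathbb T)$, and let $\partial^{-1}$ denote the mean-zero primitive. Every $\theta\in E$ defines $\tau=\mathcal H\theta$ and a curve $z=\xi+\partial^{-1}(e^{\tau+i\theta}-1)$, which may intersect itself. Equation (2.1) is equivalent to
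$$\theta=T(\theta,\kappa,\gamma):=\sigma^{-1}\partial^{-1}\big[e^\tau(B-c)\big],\qquad c=\frac{\int e^\tau B}{\int e^\tau}. \tag{2.2}$$
The map $T:E\times\mathbb R^2\to E$ is continuous and sends bounded sets to bounded subsets of $C^1$. So it is completely continuous.

We call the fixed points of $T$ *solutions*. By bootstrapping, their curves are $C^{3,\alpha}$. If the curve of a solution is simple, the argument principle shows that $z$ is conformal onto the region below it. Then $q=\gamma(\operatorname{Re}z^{-1}-x)+c$ solves (1.2).

Thus **waves are exactly the solutions whose curve is simple**. We give them the topology of $(\theta,\kappa)\in E\times\mathbb R$. Since $\theta$ vanishes somewhere, a wave overhangs exactly when $\max|\theta|>\pi/2$.

We use two symmetries. The first is $(\kappa,\varphi)\mapsto(-\kappa,-\varphi)$. The second is the reflection
$$(\theta(\xi),\gamma,\varphi(x))\mapsto(-\theta(-\xi),-\gamma,\varphi(-x)).$$

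### 2.2 Continuation

We use the Leray–Schauder continuation theorem [LS] in the following form.

**(LS)** *Let $U\subset E\times\mathbb R$ be a bounded open neighborhood of $(0,0)$, and let $T:\overline U\to E$ be completely continuous. Suppose $\theta=0$ is the only fixed point with $\kappa=0$, and that its index is nonzero. Then, for each sign, a connected set of fixed points in $\overline U\cap\{\pm\kappa\ge0\}$ joins $(0,0)$ to $\partial U$.*

The operator $I-D_\theta T(0,0,\gamma)$ has symbol $1+(g-i\gamma\operatorname{sgn}n)/(\sigma n^2)\ne0$. So the index of $0$ is $\pm1$ for every real $\gamma$.

Now let $\kappa=0$ and $\gamma\neq0$. Multiply (2.1) by $Y'=e^\tau\sin\theta$ and integrate. This gives
$$0=\gamma\int Y'\,\mathcal HY=-2\pi\gamma\sum_n|n||\hat Y_n|^2,$$
so $Y=0$ and $\theta=0$. Hence (LS) applies for every $\gamma\neq0$. In particular, the component $\mathcal K^\pm$ of $(0,0)$ among solutions with $\pm\kappa\ge0$ is unbounded in $E\times\mathbb R$.

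### 2.3 Compactness

The *chord-arc constant* $\Lambda$ of a curve is the supremum, over its arcs, of the length divided by the distance between the endpoints. A curve with $\Lambda<\infty$ is simple. Projecting onto the middle direction shows that
$$\operatorname{osc}\theta\le\pi-2\varepsilon\text{ on an arc}\quad\Longrightarrow\quad\text{length}\le\text{chord}/\sin\varepsilon. \tag{2.3}$$

**Lemma 5.** *For $\theta\in E\cap C^1$, bounds on $\Lambda$ and $\|k\|_\infty$ give a bound on $\|\theta\|_{C^1}$. For solutions, bounds on $\Lambda,\kappa,\gamma$ give a bound on $\|\theta\|_{C^1}$.*

*Proof.* One period of the curve has length at most $2\pi\Lambda$. So $f=z-\xi$ satisfies $\|f\|_\infty+\|f'\|_{L^1}\le C$. For solutions this bounds $B$, $c$ and $k$, so the second assertion follows from the first.

Since $f$ has only negative frequencies, $2\pi\sum|n||\hat f_n|^2=|\int\bar ff'|\le C$. Thus $f$ is bounded in $H^{1/2}$. For $0<r\le1$ and any $a$, the monotonicity of $s$ gives
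$$\big(s(a+r)-s(a)\big)^2\int_{a-1}^{a}\!\int_{a+r}^{a+r+1}\frac{d\xi\,dt}{(\xi-t)^2}\le\Lambda^2\iint_{[a-1,a+2]^2}\frac{|z(\xi)-z(t)|^2}{(\xi-t)^2}\,d\xi\,dt\le C.$$
The integral on the left tends to infinity as $r\to0$. So $s$ has a uniform modulus of continuity. Since $k$ is bounded, so does $\theta$.

By mollification, write $\theta=\theta_1+\theta_2$ with both terms of mean zero, $\|\theta_1\|_{C^1}\le C$, and $|\theta_2|\le\pi/6$. The mean value property for $e^{2(\mathcal H\theta_2+i\theta_2)}$ gives
$$\int e^{2\mathcal H\theta_2}\cos2\theta_2=2\pi.$$
Hence $e^\tau$ is bounded in $L^2$. So are $\theta'=ke^\tau$ and $\tau'=\mathcal H\theta'$. It follows that $\tau$, and then $\theta'$, is bounded in $L^\infty$. ∎

## 3. Overturning

By reflection, assume $\gamma>0$. Differentiating (2.1) in arclength gives
$$\sigma\theta_{ss}=g\sin\theta+\big(\gamma+\kappa\varphi'(X)\big)\cos\theta-\gamma\xi_s,\qquad \xi_s=e^{-\tau}>0. \tag{3.1}$$

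**Lemma 6.** *A solution with $|\theta|\le\pi/2$ satisfies*
$$\theta\ge-\arctan\frac{\gamma+|\kappa|\|\varphi'\|_\infty}{g}.$$
*Hence it is a wave, and $\|\theta\|_{C^1}$ is bounded when $\kappa$ is bounded.*

*Proof.* At a minimum of $\theta$, (3.1) gives $g\sin\theta+(\gamma+|\kappa|\|\varphi'\|_\infty)\cos\theta\ge0$. This is the stated bound. The rest follows from (2.3) and Lemma 5. ∎

**Proposition 7.** *Under (F), the solutions with $|\theta|\le\pi/2$ have bounded amplitude.*

The idea is that, as $\kappa\to\infty$, the deepest troughs collapse to vertical slits. The curvature must blow up at the tip of a slit, but it can do so only where the applied pressure is extremal. The flow moves that point away from the tip.

*Proof.* Suppose not. By symmetry, take such solutions with $\kappa_n\to+\infty$. We pass to subsequences freely. Put $f_n=\kappa_n\varphi(X_n)-c_n$, so that
$$\sigma k_n=f_n+gY_n+\gamma(X_n-\xi). \tag{3.2}$$
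Each $X_n$ is nondecreasing, so $|X_n-\xi|\le2\pi$. From $Y_n=-\mathcal H(X_n-\xi)$ we get
$$Y_n(\xi)=-\frac1\pi\int_{\mathbb T}\log\Big|2\sin\frac{\xi-t}2\Big|\,dX_n(t)\ge-2\log2. \tag{3.3}$$

By Helly's theorem, $X_n\to X_*$ pointwise, and hence in $L^2$ on a period. So $Y_n\to Y_*$ in $L^2$, where $Y_*$ is the integral in (3.3) with $dX_*$ in place of $dX_n$. We may assume that $Y_n(\xi)\to Y_*(\xi)<\infty$ for all $\xi$ in a set $\mathcal A$ of full measure.

*Step 1: $X_*$ is a step function.* Let $a\in\mathcal A$. Since $|\theta_n|\le\pi/2$, the arc of length $\kappa_n^{-1/2}$ starting at $z_n(a)$ contains a point where $|k_n|\le\pi\kappa_n^{1/2}$. Evaluate (3.2) there and divide by $\kappa_n$. This gives $c_n/\kappa_n\to\varphi(X_*(a))$.

So $\varphi\circ X_*$ is constant on $\mathcal A$. By (F), the level sets of $\varphi$ are discrete. Hence the monotone function $X_*$ is a step function, with finitely many jumps $p_j>0$ at points $t_j\in\mathbb T$, and $\sum p_j=2\pi$. Therefore
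$$Y_*(\xi)=-\frac1\pi\sum_jp_j\log\Big|2\sin\frac{\xi-t_j}2\Big|.$$

Let $J$ be an open interval between consecutive jumps. On $J$, the functions $X_n$ converge locally uniformly to a constant $x_*$. The function $Y_*$ is smooth and strictly convex on $J$, and tends to $+\infty$ at both ends. Let $\xi_0$ be its minimum point, and set
$$F(\xi)=\gamma(\xi-x_*)-gY_*(\xi).$$
Then $F'(\xi_0)=\gamma>0$.

*Step 2: for each $a\in\mathcal A\cap J$ there are $a_n\to a$ with $f_n(a_n)\to F(a)$.* Fix $\varepsilon\in(0,1)$. Choose $a'\in\mathcal A\cap J\cap(a,a+\varepsilon)$ with $Y_*(a')\ne Y_*(a)$. Then choose
$$0<\ell<\min\{\varepsilon,|Y_*(a')-Y_*(a)|\}.$$
For large $n$, the arc of length $\ell$ starting at $z_n(a)$ has its parameters in $[a,a']$.

Suppose $|k_n|\ge\varepsilon$ on this whole arc. Then $\theta_n$ is monotone on it, and $|\theta_n|\le\pi/2-\varepsilon\ell/3$ on its middle third. This gives
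$$X_n(a')-X_n(a)\ge(\ell/3)\sin(\varepsilon\ell/3),$$
which is false for large $n$.

So for large $n$ there is a point of $[a,a+\varepsilon]$ where $|k_n|<\varepsilon$ and $|Y_n-Y_n(a)|<\varepsilon$. A diagonal choice and (3.2) prove the claim.

*Step 3: $f_n$ is bounded near $\xi_0$.* Choose $a_1<a_2<\xi_0<a_3<a_4$ in $\mathcal A\cap J$ with $F'>0$ on $[a_1,a_4]$. Let $a_{j,n}\to a_j$ be given by Step 2. For large $n$,
$$f_n(a_{1,n})<f_n(a_{2,n})<f_n(a_{3,n})<f_n(a_{4,n}). \tag{3.4}$$

By (F), near $x_*$ the function $\varphi$ is monotone on each side of $x_*$. Since $X_n$ is monotone, there is a point of $[a_{1,n},a_{4,n}]$ on each side of which $f_n$ is monotone. If this point lies inside $I_n=[a_{2,n},a_{3,n}]$, then (3.4) forces $f_n$ to be nondecreasing on both sides. So in all cases $f_n$ is monotone on $I_n$. Its values at the endpoints converge, so $|f_n|\le C$ on $I_n$.

*Step 4: contradiction.* Choose $a\in\mathcal A\cap(a_2,a_3)$ and $\rho>0$ with
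$$Y_*(a)+2\rho<\min\{Y_*(a_2),Y_*(a_3)\}.$$
Let $e_n$ minimize $Y_n$ on $I_n$. For large $n$ we have $-2\log2\le Y_n(e_n)\le Y_n(a)\le C$, and $Y_n>Y_n(e_n)+\rho$ at both ends of $I_n$.

So $e_n$ is an interior point and $\theta_n(e_n)=0$. The arc of length $\rho$ starting at $z_n(e_n)$ has its parameters in $I_n$. On this arc, (3.2) and Step 3 give $|k_n|\le M$, with $M$ independent of $n$. Since $\cos1>1/2$,
$$X_n(a_{3,n})-X_n(e_n)\ge\tfrac12\min\{\rho,1/M\}.$$
This contradicts the locally uniform convergence $X_n\to x_*$. ∎

**Proof of Theorem 1(a).** Let $\mathcal G$ be the set of solutions $(\theta,\kappa)$ with $|\theta|\le\pi/2$. It is closed. By Lemma 6 and Proposition 7, it consists of waves and is bounded in $C^1\times\mathbb R$. So it is compact in $E\times\mathbb R$. All the assertions of (a) follow. ∎

**Proof of Theorem 1(b).** The map $(\eta,\kappa)\mapsto(\theta,\kappa)$ sends $\mathcal C$ into the compact set $\mathcal G$. Its graph is closed, because a curve determines its $\theta$. So the map is continuous, and $\mathcal C\subset\mathcal W$.

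By Lemma 6, $\operatorname{osc}\theta<\pi$ on $\mathcal G$. Choose a bounded open set $U\supset\mathcal G$ such that $\operatorname{osc}\theta<\pi$ on $\overline U$. By (2.3), every solution in $\overline U$ is a wave. By (LS), for each sign of $\kappa$ a connected set of these waves joins $(0,0)$ to a point of $\partial U$. That point is not in $\mathcal G$, so it overhangs and has $\kappa\ne0$. ∎

## 4. Waves of large amplitude

By [N, Proposition 3.1], the map $\sigma H+gI:C^{3,\alpha}\to C^{1,\alpha}$ is a bijection with continuous inverse. Let $\zeta=\zeta_\kappa$ be the hydrostatic profile, defined by
$$\sigma H(\zeta)+g\zeta+\kappa\varphi=0.$$
Put $\theta_0=\arctan\zeta'$ and $k_0=(\sin\theta_0)'$. These are functions of $x$, and $\sigma k_0=g\zeta+\kappa\varphi$.

Evaluating $\sigma(\sin\theta_0)''=g\zeta'+\kappa\varphi'$ at the extrema of $\zeta'$ gives $g\|\zeta'\|_\infty\le|\kappa|\|\varphi'\|_\infty$. Thus $|(\sin\theta_0)''|\le C|\kappa|$. Interpolation with $|\sin\theta_0|\le1$ gives
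$$\|g\zeta+\kappa\varphi\|_\infty=\sigma\|k_0\|_\infty\le C|\kappa|^{1/2}. \tag{4.1}$$

We compare tangent directions with those of the hydrostatic profile, which allows overhang. Define
$$\beta=\theta-\theta_0(X),\qquad m(\theta,\kappa)=\max|\beta|,\qquad \delta=\pi/16.$$
The function $m$ is continuous on $E\times\mathbb R$. For a solution, put $h=Y-\zeta(X)-c/g$. Then
$$\sigma\big(k-k_0(X)\big)=gh+\gamma(X-\xi),\qquad h_s=\frac{\sin\beta}{\cos\theta_0(X)}. \tag{4.2}$$

**Lemma 8.** *Let $\gamma\in\mathbb R$. Every solution with $m\le\delta$ is a wave and satisfies*
$$g|h|\le4\pi|\gamma|,\qquad \sigma|k-k_0(X)|\le8\pi|\gamma|. \tag{4.3}$$
*For bounded $(\kappa,\gamma)$, these solutions are bounded in $C^1$.*

*Proof.* Call $x$ a *gate* if $|\theta_0(x)|\le\pi/4$. Whenever $X$ is at a gate, $X_s=\cos\theta>0$. So $X$ passes each gate exactly once, from left to right.

Each period contains a gate, for instance a maximum point of $\zeta$. Hence $X(\xi_2)\ge X(\xi_1)-2\pi$ whenever $\xi_2\ge\xi_1$. By periodicity $\operatorname{osc}(X-\xi)\le4\pi$, and so $|X-\xi|\le4\pi$.

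At a maximum of $h$ we have $\beta=0$ and $0\ge\beta_s=k-k_0(X)$. So (4.2) gives $gh\le4\pi|\gamma|$. The minimum is treated in the same way. This proves (4.3).

It remains to bound $\Lambda$. Choose $r>0$, uniformly for bounded $\kappa$, so that $|\theta_0(x)-\theta_0(x')|<\pi/2$ when $|x-x'|\le r$. Consider an arc $[s_1,s_2]$, and put $D=X(s_2)-X(s_1)$.

Suppose $D\le r$. Every gate visited by the arc lies in $[X(s_1),X(s_2)]$. So $\theta_0(X)$ cannot take both values $\pm\pi/4$ on the arc. Hence $\operatorname{osc}\theta\le3\pi/4+2\delta=7\pi/8$ there, and (2.3) applies with $\varepsilon=\pi/16$.

Suppose $D>r$. Cut the arc into at most $2D/r$ subarcs whose horizontal increments lie in $[0,r]$. By the first case, each has length at most $(r+\operatorname{osc}Y)/\sin(\pi/16)$. By (4.3), $\operatorname{osc}Y$ is bounded. So the whole arc has length at most $CD$.

Thus $\Lambda$ is bounded. The curve is simple, and Lemma 5 gives the $C^1$ bound. ∎

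By (4.1) and (4.3), solutions with $m\le\delta$ also satisfy
$$|gY+\kappa\varphi(X)-c|\le C|\kappa|^{1/2}+4\pi|\gamma|. \tag{4.4}$$

**Proposition 9.** *Assume (F). For each $\Gamma$ there is $K_\Gamma\ge1$ such that no solution with $|\gamma|\le\Gamma$ and $|\kappa|\ge K_\Gamma$ has $m=\delta$.*

*Proof.* Suppose there is a sequence of solutions with $m=\delta$, $|\gamma|\le\Gamma$ and $|\kappa|\to\infty$. We omit the index and pass to subsequences freely. We use two facts.

(i) *Arcs of bounded length, on the wave or on the graph of $\zeta$, have horizontal extent tending to $0$.* Indeed, by (4.4) or (4.1), the oscillation of $\varphi$ over the horizontal projection of such an arc tends to $0$. By (F), $\varphi$ is constant on no interval.

(ii) *For fixed $\varepsilon>0$, arcs of the wave on which $\beta\ge\varepsilon$ have bounded length.* Indeed, $h_s\ge\sin\varepsilon$ on such an arc, and $h$ is bounded.

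*Step 1: $\limsup\max|\theta|\le\pi/2$.* Suppose not. By reflection, we may assume $\theta(s_0)\ge\pi/2+2\varepsilon$ at some point $s_0$, for a fixed $\varepsilon>0$. Let $J$ be the component of $\{\theta>\pi/2+\varepsilon\}$ containing $s_0$. On $J$ we have $\beta\ge\varepsilon$ and $X_s\le-\sin\varepsilon$. By (ii) and (i), the length of $J$ tends to $0$.

The mean value theorem gives points $s_+<s_0<s_-$ in $J$ with $k(s_\pm)\to\pm\infty$. Put $x_\pm=X(s_\pm)$. Then $x_-<x_+$ and $x_+-x_-\to0$. By (4.3),
$$k_0(x_\pm)\to\pm\infty,\qquad |\zeta(x_+)-\zeta(x_-)|\le C.$$

Now follow the graph of $\zeta$ for unit length to the left of $x_-$, and for unit length to the right of $x_+$. Since $|\theta_0|<\pi/2$, these two arcs contain points, with abscissas $x_-'$ and $x_+'$, where $|k_0|\le\pi$.

By (i), the points $x_-'<x_-<x_+<x_+'$ lie in an interval whose length tends to $0$. The values of $\zeta$ at these four points differ by $O(1)$. Since $\kappa\varphi=\sigma k_0-g\zeta$, eventually
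$$\kappa\varphi(x_-)<\kappa\varphi(x'_\pm)<\kappa\varphi(x_+).$$
So $\varphi$ has both an interior minimum and an interior maximum on $[x_-',x_+']$. These are distinct critical points whose distance tends to $0$. This contradicts (F).

*Step 2.* By reflection, assume $\beta(s_0)=\delta$ at some point $s_0$. Put $v=\sin\theta-\sin\theta_0(X)$. Then
$$v_s=\big(k-k_0(X)\big)\cos\theta,$$
so $|v_s|\le C|\cos\theta|$ by (4.3).

By Step 1 and $\theta_0>-\pi/2$, we have $|\theta(s_0)-\delta/2|\le\pi/2-\delta/2+o(1)$. Set $\varepsilon=\sin^2(\delta/2)$. Then
$$v(s_0)=2\sin(\delta/2)\cos\big(\theta(s_0)-\delta/2\big)\ge2\varepsilon-o(1).$$

The function $\beta$ vanishes at the extrema of $h$. So there is a first $s_1>s_0$ with $\beta(s_1)=\varepsilon$, and there $v(s_1)\le\varepsilon$. By (ii), $s_1-s_0$ is bounded. By (i) and Step 1,
$$\int_{s_0}^{s_1}|\cos\theta|\,ds=X(s_1)-X(s_0)+2\int_{s_0}^{s_1}\max\{-\cos\theta,0\}\,ds\longrightarrow0.$$
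Hence $v(s_0)-v(s_1)\to0$, a contradiction. ∎

**Proof of Theorem 1(c).** If $\gamma=0$ and $m\le\delta$, then (4.3) gives $h\equiv0$, and so $\beta\equiv0$. Thus no solution with $\gamma=0$ has $m=\delta$. Also, at $\kappa=\gamma=0$ the only solution with $m\le\delta$ is $\theta=0$.

Let $|\kappa|\ge K_\Gamma$ and $|\gamma|\le\Gamma$. Move the parameters along the two segments
$$(0,0)\to(\kappa,0)\to(\kappa,\gamma).$$
No solution along this path has $m=\delta$, by the preceding paragraph and Proposition 9. By Lemma 8, those with $m\le\delta$ satisfy $\|\theta\|_E<R$ for some $R$.

By homotopy invariance, the Leray–Schauder degree of $I-T$ on $\{m<\delta,\ \|\theta\|_E<R\}$ is constant along the path. It equals $\pm1$ at $(0,0)$. So there is a solution with $m<\delta$ at $(\kappa,\gamma)$. It is a wave by Lemma 8, and (4.4) gives the stated estimate. ∎

**Proof of Theorem 1(d).** By Proposition 9 and Lemma 8, the set of solutions $(\theta,\kappa,\gamma)$ with $m=\delta$ and $|\gamma|\le1$ is compact. It does not meet $\{\gamma=0\}$. So it does not meet $\{|\gamma|\le\gamma_0\}$ for some $\gamma_0\in(0,1]$.

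Let $0<|\gamma|\le\gamma_0$. The connected sets $\mathcal K^\pm$ contain $(0,0)$, so they lie in $\{m<\delta\}$. By Lemma 8 they consist of waves, and their parts with bounded $\kappa$ are bounded. Since $\mathcal K^\pm$ is unbounded, its amplitudes fill the half-line $\pm\kappa\ge0$. ∎

## 5. Finite depth: proof of Theorem 2

Map $\Omega$ conformally onto a horizontal strip, by a map that commutes with translation by $2\pi$. Let $\tilde\xi$ be the real part of this map. Uniqueness in the Neumann problem gives $q=\gamma(\tilde\xi-x)+\text{const}$. So (2.1) holds with $\tilde\xi$ in place of $\xi$.

For a graph wave, both $\tilde\xi$ and $x$ increase along $\Sigma$, by $2\pi$ per period. Hence $q|_\Sigma=\sigma H(\eta)+g\eta+\kappa\varphi$ has oscillation at most $2\pi|\gamma|$. It also has mean zero. Evaluating at the extrema of $\eta-\zeta$ gives
$$g|\eta-\zeta|\le2\pi|\gamma|,\qquad\text{and hence}\qquad\sigma|k-k_0|\le4\pi|\gamma|. \tag{5.1}$$
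These bounds do not depend on $b$.

**(a)** By (5.1) and (4.1),
$$-gb<g\eta\le-\kappa\varphi+C|\kappa|^{1/2}+2\pi|\gamma|.$$
Since $\varphi$ takes both signs, $\kappa$ is bounded, uniformly for bounded $\gamma$. Then (5.1) bounds the height and the curvature.

**(b)** For $|\gamma|\le1$ the amplitudes lie in a fixed compact set. On that set $|\sin\theta_0|\le1-2\varepsilon$ for some $\varepsilon>0$.

As a function of $x$, the difference $\sin\theta-\sin\theta_0$ has derivative $k-k_0$. It vanishes at the extrema of $\eta-\zeta$. So it is bounded by $4\pi^2|\gamma|/\sigma$. For small $|\gamma|$ we get $|\sin\theta|\le1-\varepsilon$, so the slopes are bounded. By Theorem N, $\mathcal C$ approaches the bottom.

**(c)** Assume $\gamma>0$. We describe curves by $\theta\in E$ and the half-plane map $z$ of Section 2. The bottom is then at height $\bar y-b$, where $\bar y=\frac1{2\pi}\int YX'\,d\xi$.

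*Comparison with infinite depth.* Let $\theta$ range over a bounded subset of $E$. Then $|z-w|+|z'-1|\le Ce^{\operatorname{Im}w}$ in $\mathbb H$. So for large $b$ the set
$$S=\{w\in\mathbb H:\operatorname{Im}z(w)>\bar y-b\}$$
is a periodic strip. Its lower boundary is a smooth graph within distance $C$ of the line $\operatorname{Im}w=-b$, and it depends continuously on $\theta$.

Let $w+A(w)$ map $S$ conformally onto a horizontal strip, with $A$ periodic, and real with mean zero on $\mathbb R$. The function $\operatorname{Im}(w+A)$ is the multiple of the harmonic measure of the lower boundary that has flux $2\pi$ per period. So $A|_{\mathbb R}$ depends continuously on $\theta$.

The function $\operatorname{Im}A$ vanishes on $\mathbb R$ and has oscillation at most $C$ on the lower boundary. It has mean zero on horizontal lines near $\mathbb R$. By the strong maximum principle it therefore vanishes somewhere on the lower boundary. Hence $|\operatorname{Im}A|\le C$ in $S$. Reflection across $\mathbb R$ and the interior gradient estimate give $|A'|+|A|\le C/b$ on $\mathbb R$.

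For a simple curve, $\tilde\xi=\xi+A(\xi)$. So the curve is a wave of depth $b$ exactly when $\theta=T_b(\theta,\kappa)$, where $T_b$ is defined by (2.2) with $B-\gamma A$ in place of $B$. On each bounded set, $T_b$ is completely continuous for large $b$, and $T_b\to T$ uniformly as $b\to\infty$. This has the following consequence.

(∗) *If $b_n\to\infty$, every bounded sequence of fixed points $(\theta_n,\kappa_n)$ of $T_{b_n}$ with $|\theta_n|\le\pi/2$ has a subsequence converging to a point of $\mathcal G$.*

*The set $\mathcal C$ avoids the bottom.* Let $K$ be as in Theorem 1(a), and consider graph waves of any depth with $|\kappa|=K$. Their curvature is bounded by (5.1). The angle bound of Lemma 6 holds for them, because its proof uses only $\tilde\xi_s\ge0$. By (2.3) and Lemma 5, they are bounded in $E$ independently of $b$.

By (∗), there are no such waves when $b$ is large. Then $|\kappa|<K$ on $\mathcal C$, and (5.1) bounds $|\eta|$ on $\mathcal C$ independently of $b$. So for large $b$, $\mathcal C$ stays away from the bottom. By Theorem N its slopes are unbounded.

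*Overhanging waves.* Let $U$ be the set chosen in the proof of Theorem 1(b). All fixed points of $T_b$ in $\overline U$ are waves. For such a wave with $\kappa=0$, Green's identity over one period gives
$$\int_\Omega|\nabla q|^2=\gamma\int_\Sigma(-\sigma k+gy)\,dy=0.$$
So $q$ is constant, and (1.2) forces $\Sigma$ to be flat. Thus $0$ is the only fixed point with $\kappa=0$. Its index is $\pm1$ for large $b$, because $T_b\to T$ uniformly on $\overline U$.

By (LS), a connected set of waves joins the flat state to a point of $\partial U$. Since $\mathcal G\cap\partial U=\emptyset$, (∗) shows that this point overhangs when $b$ is large. ∎

## 6. Proof of Theorem 3

**(a)** By reflection, assume $0<\gamma\le1$. Consider a graph wave $\eta$ with $\kappa\ge0$.

Given $x$, let $[x_c-r,x_c+r]$ be the interval in the hypothesis. On this interval, the function $\eta(t)+\sqrt{r^2-(t-x_c)^2}$ attains its maximum at an interior point $x'$. There
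$$k(x')\le1/r,\qquad \eta(x)\le\eta(x')+r,\qquad\varphi(x)\le\varphi(x').$$
Subtract (2.1) at $x'$ from (2.1) at $x$, and use $\operatorname{osc}(X-\xi)\le2\pi$. This gives
$$k\le M:=1/r+(gr+2\pi)/\sigma.$$

Let $\xi$ be a minimum point of $\tau$, so that $\tau(\xi)\le0$. Since $\theta'=-(\mathcal H\tau)'$,
$$M\ge ke^{\tau}=\theta'(\xi)=\frac1{4\pi}\int_{\mathbb T}\frac{\tau(t)-\tau(\xi)}{\sin^2\frac{\xi-t}2}\,dt\ge-\frac{\tau(\xi)}2.$$
Hence $e^{-\tau}\le e^{2M}$ for all graph waves with $\kappa\ge0$, and for their limits.

Now assume $\gamma e^{2M}<g$. If such a limit had $\max\theta=\pi/2$, then (3.1) would give $\theta_{ss}>0$ at the maximum, which is impossible. By Lemma 6, it cannot have $\min\theta=-\pi/2$ either.

So the graph waves form an open and closed subset of $\mathcal K^+$, and hence all of $\mathcal K^+$. Since $\mathcal K^+$ is unbounded, Lemma 6 shows that its amplitudes fill $[0,\infty)$.

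**(b)** Put $\lambda=\gamma/g$ and $P(x)=\lambda x+\kappa\varphi(x)/g$.

*Infinite depth.* After a vertical translation, (2.1) with $\sigma=0$ reads
$$Y-\lambda\xi=-P(X). \tag{6.1}$$
This says that $f(w)=z(w)-i\lambda w$ maps $\mathbb R$ into the boundary of the fixed domain $D=\{y<-P(x)\}$.

The domain $D/(1-i\lambda)$ is the region below a simple $2\pi$-periodic $C^{1,\alpha}$ curve. As in Section 2, there is a conformal map $f_0:\mathbb H\to D$ with $f_0(w)-(1-i\lambda)w$ bounded and periodic.

On $\mathbb R$, the derivative $f_0'$ is a nonzero tangent vector to a graph, and $\operatorname{Re}f_0'$ has mean $1$. So $\operatorname{Re}f_0'>0$ on $\mathbb R$, and by the maximum principle on $\overline{\mathbb H}$. Define
$$z(w)=f_0(w)+i\lambda w.$$
Then $\operatorname{Re}z'>0$ on the convex set $\overline{\mathbb H}$, so $z$ is injective. Its boundary curve is a periodic $C^{1,\alpha}$ graph satisfying (6.1). This proves existence.

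Conversely, take any wave and form $f$. The function $\exp(-if/(1-i\lambda))$ is holomorphic in the variable $e^{-iw}$ on the unit disc. Its only zero is a simple zero at the origin. It maps the unit circle into the Jordan curve $\exp(-i\,\partial D/(1-i\lambda))$. By the argument principle, it is conformal onto the interior of that curve. So $f(w)=f_0(w+t)$ for some real $t$. This proves uniqueness.

*Finite depth.* Let $z$ now map a horizontal strip, with upper boundary $\mathbb R$, conformally onto $\Omega$, commuting with translation by $2\pi$. Then (6.1) holds up to an additive constant.

The function $F=z'-i\lambda$ equals $X'(1-iP'(X))$ on $\mathbb R$. On the lower boundary, $\operatorname{Im}F=-\lambda\ne0$.

Let $\Theta$ be the periodic holomorphic function, determined up to a real constant, whose imaginary part equals $-\arctan P'(X)$ on $\mathbb R$ and equals the mean of this function on the lower boundary. The data are Hölder, so $\Theta$ is continuous up to the boundary.

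Then $Fe^{-\Theta}$ is real on $\mathbb R$, so it extends by reflection to the doubled strip. On both boundary lines of the doubled strip it is nonzero and has winding number zero over a period. So it has no zeros. Hence $X'$ never vanishes, and $\Sigma$ is a $C^{1,\alpha}$ graph. ∎

## 7. Proof of Theorem 4

Suppose that $\|\eta\|_{C^1}\le M$ on $\mathcal C$, and in finite depth also that $\eta+b\ge1/M$. We show that $\eta$ is then bounded in some $C^{1,\mu}$, which contradicts Theorem N.

Let $f=\sigma H(\eta)+g\eta+\kappa\varphi$, which has mean zero. Let $q$ be the harmonic extension of $f$ that defines $G[\eta]f$. Use (1.1), together with the trace and Poincaré inequalities on the collar $\{\eta-1/M<y<\eta\}$, to get
$$\|\nabla q\|_{L^2(\Omega)}^2=\gamma\int f\,\partial_1\eta\le C\|f\|_{L^2}\le C\|\nabla q\|_{L^2(\Omega)}.$$
So $v(x,t)=q(x,\eta(x)+t)$ is bounded in $H^1(\mathbb T^d\times(-1/M,0))$.

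Locally, $v+\gamma x_1$ solves a uniformly elliptic equation in divergence form, with bounded coefficients and zero conormal derivative at $t=0$. Even reflection and the local boundedness theorem [GT, Theorem 8.17] give $\|f\|_\infty\le C$.

Multiplying the definition of $f$ by $\varphi$ and integrating by parts now bounds $\kappa$. Hence $\|H(\eta)\|_\infty\le C$. Each derivative $\partial_j\eta$ solves
$$\operatorname{div}\big(a(\nabla\eta)\nabla\partial_j\eta\big)=-\partial_jH(\eta),\qquad a(p)=D^2_p\sqrt{1+|p|^2}.$$
This equation is uniformly elliptic, and its right side is the divergence of a bounded field. The De Giorgi–Nash estimate [GT, Theorem 8.24] bounds $\partial_j\eta$ in $C^{0,\mu}$ for some $\mu=\mu(M,d)>0$. ∎

## References

[BN] J. Brownfield and H. Q. Nguyen, *Slowly traveling gravity waves for Darcy flow: existence and stability of large waves*, arXiv:2312.07446.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

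[LS] J. Leray and J. Schauder, *Topologie et équations fonctionnelles*, Ann. Sci. École Norm. Sup. 51 (1934), 45–78.

[N] H. Q. Nguyen, *Large traveling capillary-gravity waves for Darcy flow*, arXiv:2311.01299.

[NS] H. Q. Nguyen and N. Stevenson, *On large periodic traveling surface waves in porous media*, arXiv:2601.11800.

[NT] H. Q. Nguyen and I. Tice, *Traveling wave solutions to the one-phase Muskat problem: existence and stability*, Arch. Ration. Mech. Anal. 248 (2024), Paper No. 5.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
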